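# Centralizers of Twisted Automorphisms of Right-angled Artin Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrew, Guerch, Horbez and Wade recently proved that centralizers in $\mathrm{Out}(F_n)$, and outer automorphism groups of free-by-cyclic groups, are of type VF. We show that neither statement extends to right-angled Artin groups, even with type VF weakened to finite generation. Both fail for $F_3\times\mathbb Z$. More generally, the centralizer and the outer automorphism group of the mapping torus can simultaneously have the finiteness properties $\mathrm F_k$ and $\mathrm{FP}_k$ of any Bestvina–Brady group.

## 1 Introduction

The centralizer of a matrix in $\mathrm{GL}(n,\mathbb Z)$ is an arithmetic group. It is therefore of type VF, which means that some finite-index subgroup has a finite classifying space. The centralizer of an element of $\mathrm{Out}(F_n)$ is also of type VF, but this is much harder to prove. It was established for finite order elements by Krstić and Vogtmann [KV], for Dehn twists by Rodenhausen and Wade [RW], and for linearly growing elements by Andrew and Martino [AM]. The general case was settled only recently by Andrew, Guerch, Horbez and Wade [AGHW], who also proved that $\mathrm{Out}(F_n\rtimes\mathbb Z)$ is always of type VF.

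Free and free abelian groups are the two extreme examples of *right-angled Artin groups* (RAAGs). The RAAG $A_\Gamma$ has a generator for each vertex of a finite graph $\Gamma$, and its defining relations say that adjacent vertices commute. There is good evidence that finiteness theorems for the two extremes persist in between. The group $\mathrm{Out}(A_\Gamma)$ is finitely presented [Da1], and Fioravanti has shown that $\mathrm{Out}(G)$ is finitely generated for every compact special group $G$, as is the subgroup acting by conjugation on finitely many given finitely generated subgroups [Fi]. Comparing these results with [AGHW] raises two questions, although we have not seen them in print.

- Is the centralizer $C(\varphi)$ of every element $\varphi\in\mathrm{Out}(A_\Gamma)$ finitely generated?
- Is $\mathrm{Out}(A_\Gamma\rtimes_\varphi\mathbb Z)$ always finitely generated?

In this paper we answer both in the negative. Say that a RAAG is *twist-free* if it has at least two generators and no two adjacent vertices $v,w$ satisfy $\mathrm{st}(v)\subseteq\mathrm{st}(w)$. Nonabelian free groups and their direct products are examples. Our main theorem is

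**Theorem 4.7.** *Let $R$ be a twist-free RAAG, let $\chi\colon R\to\mathbb Z$ be a nonzero homomorphism, and let $A=(R*\mathbb Z)\times\mathbb Z^r$ with $r\ge1$. There is an automorphism $\varphi$ of $A$ such that each of $C(\varphi)$ and $\mathrm{Out}(A\rtimes_\varphi\mathbb Z)$ has a finite-index subgroup which maps onto $\ker\chi$ with kernel of type $\mathrm F_\infty$.*

Choosing $R$ and $\chi$ suitably gives

**Corollary.** *All centralizers in $\mathrm{Out}(F_n\times\mathbb Z^r)$ are finitely generated if and only if $r=0$ or $n\le2$. For every $k\geq 0$ there is an automorphism $\varphi$ of a RAAG $A$ such that $C(\varphi)$ and $\mathrm{Out}(A\rtimes_\varphi\mathbb Z)$ are of type $\mathrm F_k$ but not $\mathrm{FP}_{k+1}$. There is also one for which both are of type $\mathrm{FP}_\infty$ but not finitely presented.*

Thus a single central generator is enough to destroy both theorems of [AGHW]. If we allow more complicated graphs the automorphism can be very simple: in Section 6 we show that the centralizer of one of the standard generators of $\mathrm{Out}(A_\Gamma)$ can fail to be finitely generated.

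It is well known that an automorphism of $F_2\times\mathbb Z$ can have an infinitely generated fixed subgroup (see, e.g., [DV]). Centralizers in $\mathrm{Out}(F_2\times\mathbb Z)$ are nevertheless arithmetic, so this by itself produces no examples. We add a free generator $u$, in order to turn elements $g$ of the fixed subgroup into outer automorphisms $u\mapsto ug$. We must then get rid of the other automorphisms, which might restore finite generation. To do this we let $\varphi$ multiply $u$ on the left by an element of $R$ whose conjugacy class has finite stabilizer in $\mathrm{Out}(R)$. Such elements are constructed in Section 3 by peak reduction, using Day's theorem [Da1] and a lemma of Charney, Stambaugh and Vogtmann [CSV]. In Section 4 we compute the automorphisms of the mapping torus. As in [AM, AGHW], the centralizer is read off from these.

All of our examples involve twists. We do not settle the two questions for untwisted automorphisms; see Section 7.

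## 2 Automorphisms and finiteness properties

In this section we fix notation and record the standard facts we will use. We write $[x,y]=xyx^{-1}y^{-1}$ and $\gamma_3(G)=[[G,G],G]$. Conjugation $y\mapsto xyx^{-1}$ is denoted $\iota_x$. For an automorphism $\varphi$ of $A$, $C(\varphi)$ is the centralizer of its class in $\mathrm{Out}(A)$.

### 2.1 Generators

By theorems of Laurence and Servatius [La, Se], $\mathrm{Aut}(A_\Gamma)$ is generated by the following automorphisms. In each case the generators not mentioned are fixed.

1. Symmetries of $\Gamma$, and inversions $v\mapsto v^{-1}$.
2. Transvections $v\mapsto vw$, where $v\ne w$ and $\mathrm{lk}(v)\subseteq\mathrm{st}(w)$. A transvection is a *twist* if $v$ and $w$ are adjacent.
3. Partial conjugations, which conjugate one component of $\Gamma\setminus\mathrm{st}(w)$ by $w$.

The automorphisms in (1) generate a finite subgroup $\Phi$ of $\mathrm{Out}(A_\Gamma)$. An automorphism is *untwisted* if it is a product of generators other than twists, so every automorphism of a twist-free RAAG is untwisted. In a twist-free RAAG no vertex is adjacent to all of the others, and hence the center is trivial.

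### 2.2 Finiteness properties

The properties $\mathrm F_k$ and $\mathrm{FP}_k$ are unchanged by passing to finite-index subgroups. Polycyclic groups are of type $\mathrm F_\infty$, and so are arithmetic groups [BS].

**Lemma 2.1.** *Let $1\to K\to G\to Q\to1$ be exact with $K$ of type $\mathrm F_\infty$. Then $G$ is of type $\mathrm F_k$ (respectively $\mathrm{FP}_k$) if and only if $Q$ is.*

For $\mathrm{FP}_k$ this is [Bi, Proposition 2.7]. The statement for $\mathrm F_k$ follows, since $G$ is finitely generated or finitely presented exactly when $Q$ is.

For a finite flag complex $L$, let $A_L$ be the RAAG on its 1-skeleton. The *Bestvina–Brady group* $\mathrm{BB}_L$ is the kernel of the homomorphism $A_L\to\mathbb Z$ sending every generator to $1$.

**Theorem 2.2** ([BB]). *The group $\mathrm{BB}_L$ is of type $\mathrm F_k$ if and only if $L$ is $(k-1)$-connected. It is of type $\mathrm{FP}_k$ if and only if $\widetilde H_i(L)=0$ for all $i<k$.*

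### 2.3 Mapping tori

Let $M=A\rtimes_\varphi\langle t\rangle$, where $tyt^{-1}=\varphi(y)$ for $y\in A$. Let $\omega\colon M\to\mathbb Z$ be the homomorphism with kernel $A$ and $\omega(t)=1$, and let $\mathrm{Aut}^+(M)$ be the group of automorphisms $\psi$ with $\omega\circ\psi=\omega$.

**Lemma 2.3.** *Restriction to $A$ defines a surjection $\mathrm{Aut}^+(M)\to C(\varphi)$.*

*Proof.* An automorphism $\alpha$ of $A$ extends to $M$ by $t\mapsto xt$, with $x\in A$, if and only if $\alpha\varphi=\iota_x\varphi\alpha$. Such an $x$ exists if and only if the outer classes of $\alpha$ and $\varphi$ commute. $\square$

## 3 Rigid elements

Fix a twist-free RAAG $R$.

**Definition 3.1.** An element $a\in R$ is *rigid* if

1. $a\in\gamma_3(R)$,
2. every generator occurs in a cyclically reduced word for the conjugacy class of $a$, and
3. the stabilizer of this conjugacy class in $\mathrm{Out}(R)$ is finite.

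To find rigid elements we look for a word which is lengthened by every Whitehead automorphism outside $\Phi$, as Kapovich, Schupp and Shpilrain do for free groups in [KSS].

### 3.1 Lengths and peak reduction

Let $\|g\|$ be the minimal length of a word representing a conjugate of $g$. For each generator $v$, the group $R$ is an HNN extension with stable letter $v$ over the subgroup generated by $\mathrm{lk}(v)$. Let $T_v$ be the Bass–Serre tree. The translation length $\ell_{T_v}(g)$ is the number of letters $v^{\pm1}$ in a cyclically reduced word for $g$, so

$$\|g\|=\sum_v\ell_{T_v}(g).\tag{1}$$

Let $g_1,\dots,g_q$ represent the conjugacy classes of length one or two, and for $\alpha\in\mathrm{Out}(R)$ set $\|\alpha\|_0=\sum_j\|\alpha(g_j)\|$. Since all automorphisms of $R$ are untwisted, the following two results apply to every $\alpha$.

**Lemma 3.2** ([CSV, Lemma 6.2]). *If $\alpha\notin\Phi$, then $\|\alpha\|_0>\|\mathrm{id}\|_0$.*

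**Theorem 3.3** (Peak reduction, [Da1, Theorem B]). *There is a finite set $\Omega$ of automorphisms of $R$, the long-range Whitehead automorphisms, with the following property. For any $g\in R$ and any automorphism $\alpha$ there is a factorization $\alpha=\beta_m\cdots\beta_1$, with $\beta_i\in\Omega$, such that the sequence $\|\beta_i\cdots\beta_1(g)\|$, $0\le i\le m$, first strictly decreases, is then constant, and then strictly increases. Any of the three stages may be absent.*

### 3.2 Ping-pong in several trees

We want to combine the $g_j$ into a single element while controlling cancellation in finitely many trees at once. The next lemma is a simultaneous form of a standard ping-pong argument (compare the extension lemma of [Ya]).

Suppose a group $G$ acts on trees $T_1,\dots,T_k$ with base vertices $o_i$. Write $|g|_i=d(o_i,go_i)$, and let $\ell_i(g)$ be the translation length.

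**Lemma 3.4.** *Let $K\le G$. Suppose that for each $i$, $K$ contains infinitely many elements which are hyperbolic on $T_i$ and whose axes have no ends in common. Then there are a finite set $F\subset K$ and a constant $D$ such that*

1. *for all $x,y\in G$ there is $f\in F$ with $|xfy|_i\ge|x|_i+|y|_i-D$ for every $i$, and*
2. *for all $x\in G$ there is $f\in F$ with $\ell_i(xf)\ge|x|_i-D$ for every $i$.*

*Proof.* Fix $i$, and choose $2k+1$ hyperbolic elements $b_j\in K$ with distinct ends. For large $\rho$, the edges at distance $\rho$ from $o_i$ on the rays towards these ends are distinct and lie on the corresponding axes. They cut off pairwise disjoint half-trees $U_j^+$ and $U_j^-$, containing the attracting and repelling ends of $b_j$. After replacing $b_j$ by a power, it carries the complement of $U_j^-$ into $U_j^+$. Let $F_i$ be the set of these $2k+1$ elements.

Given $x$ and $y$, for all but at most two values of $j$ we have $yo_i\notin U_j^-$ and $x^{-1}o_i\notin U_j^+$. For these $j$ the geodesic from $x^{-1}o_i$ to $b_jyo_i$ crosses the edge bounding $U_j^+$, so

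$$|xb_jy|_i\ge|x|_i+|y|_i-|b_j|_i-2\rho.$$

Now let $F$ be the set of products $f_1\cdots f_k$ with $f_i\in F_i$. For fixed $i$, apply the last paragraph to $xf_1\cdots f_{i-1}$ and $f_{i+1}\cdots f_ky$. It shows that, for a suitable $D$ independent of $x$ and $y$, the inequality in (1) fails on $T_i$ for at most a proportion $2/(2k+1)$ of the tuples $(f_1,\dots,f_k)$. Since $2k/(2k+1)<1$, some tuple works for every $i$.

For (2), apply (1) with $y=x$. Any isometry $g$ of a tree satisfies $\ell_i(g)\ge|g^2|_i-|g|_i$. Hence $\ell_i(xf)\ge|x|_i-D-2|f|_i$, and it remains only to increase $D$. $\square$

### 3.3 Existence of rigid elements

**Proposition 3.5.** *Every twist-free RAAG contains a rigid element.*

*Proof.* Choose automorphisms representing the finitely many outer classes in $\Phi\cup\Omega\Phi$. For each of these automorphisms $\alpha$ and each generator $v$, let $R$ act on $T_v$ through $\alpha$. This gives a finite family of trees.

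We check that $K=\gamma_3(R)$ satisfies the hypothesis of Lemma 3.4. Since $K$ is characteristic, it suffices to consider the usual action on $T_v$. Choose a generator $w\neq v$ not adjacent to $v$. The free group $\langle v,w\rangle$ preserves a subtree of $T_v$ on which it acts with trivial edge stabilizers, so two of its hyperbolic elements which share an end must commute. The element $b=[[v,w],v]$ is hyperbolic, and no two of the elements $w^jbw^{-j}\in K$ commute. These are the elements we need.

For $n\ge1$, build a product

$$a_n=g_1^n\,f_1\,g_1^{-n}\,f_2\,g_2^n\,f_3\,g_2^{-n}\cdots g_q^{-n}\,f_{2q}$$

from left to right. Choose $f_1,\dots,f_{2q-1}$ by Lemma 3.4(1) and $f_{2q}$ by Lemma 3.4(2). Since the $f_j$ lie in the normal subgroup $\gamma_3(R)$, so does $a_n$. In each of our trees $|g^{\pm n}|=n\ell(g)+O(1)$ as $n\to\infty$, and therefore

$$\ell(a_n)=2n\sum_j\ell(g_j)+O(1).$$

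In particular, for large $n$ the element $a_n$ is hyperbolic on every $T_v$, which is condition (2) of Definition 3.1. Summing over $v$ and using (1) gives

$$\|\alpha(a_n)\|=2n\|\alpha\|_0+O(1)\qquad\text{for }\alpha\in\Phi\cup\Omega\Phi.$$

Elements of $\Phi$ preserve lengths. So by Lemma 3.2 we may fix a large $n$ such that $a=a_n$ satisfies

$$\|\beta\sigma(a)\|>\|a\|\quad\text{whenever }\sigma\in\Phi\text{ and the class of }\beta\in\Omega\text{ is not in }\Phi.\tag{2}$$

Suppose $\alpha$ fixes the conjugacy class of $a$, and factor it as in Theorem 3.3. No element of $\Omega$ shortens $a$, so the decreasing stage is absent. The first and last lengths agree, so the sequence is constant. By (2) and induction on $i$, the class of each $\beta_i$ lies in $\Phi$. Thus the stabilizer of the conjugacy class of $a$ is contained in $\Phi$. $\square$

**Lemma 3.6.** *Let $a\in R$ be rigid and let $C$ be its centralizer.*

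1. *$C$ is free abelian of finite rank and is the centralizer of every nonzero power of $a$. Each element of $C$ has a nonzero power in $\gamma_3(R)$.*
2. *$a$ lies in no proper free factor of $R$.*

*Proof.* Write $R=R_1\times\cdots\times R_m$, where no $R_i$ is defined by a nontrivial join, and write $a=(a_1,\dots,a_m)$. Then $a_i\in\gamma_3(R_i)$, and $a_i$ involves every generator of $R_i$. By Servatius' centralizer theorem [Se], the centralizer in $R_i$ of any nonzero power of $a_i$ is the cyclic group generated by the maximal root of $a_i$. This gives (1).

For (2), suppose $R=R'*R''$ with $a\in R'$ and $R''\ne1$. The automorphism which fixes $R'$ and conjugates $R''$ by $a$ fixes $a$, so some power of it is inner. This forces a nonzero power of $a$ to be central in $R'$, so $R'\le C$ is abelian. Retracting $R$ onto $R'$ then kills $a\in\gamma_3(R)$, contradicting $1\ne a\in R'$. $\square$

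## 4 Automorphisms of the mapping torus

Fix a twist-free RAAG $R$, a nonzero homomorphism $\chi\colon R\to\mathbb Z$, and a rigid element $a\in R$ with centralizer $C$. By Lemma 3.6, $\chi(C)=0$. Let $Z\cong\mathbb Z^r$, let $z$ be an element of a basis of $Z$, and set

$$A=(R*\langle u\rangle)\times Z.$$

Define an automorphism $\varphi$ of $A$, equal to the identity on $Z$, by

$$\varphi(g)=gz^{\chi(g)}\quad(g\in R),\qquad\varphi(u)=au.$$

In the mapping torus $M=A\rtimes_\varphi\langle t\rangle$ the subgroup $Z$ is central, and the other relations involving $t$ can be written

$$gtg^{-1}=tz^{-\chi(g)}\quad(g\in R),\qquad utu^{-1}=a^{-1}t.\tag{3}$$

The quotient $\overline M=M/Z$ is the HNN extension of $H=R\times\langle t\rangle$ with stable letter $u$ and relation $utu^{-1}=a^{-1}t$. We begin by studying this quotient.

### 4.1 Centralizers in the quotient

Let $T$ be the Bass–Serre tree of $\overline M$, let $o$ be the vertex with stabilizer $H$, and let $e$ be the edge from $o$ to $u^{-1}o$. The edges at $o$ are of two kinds. For $h\in H$, the edge $he$ has stabilizer $\langle t\rangle$ and the edge $hue$ has stabilizer $h\langle a^{-1}t\rangle h^{-1}$. Set $C'=u^{-1}Cu$.

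**Lemma 4.1.** *For $j\ne0$ the centralizer of $t^j$ in $\overline M$ is $P=(R*C')\times\langle t\rangle$. The subtree fixed by $t^j$ is the union of the $P$-translates of $e$.*

*Proof.* The edges at $o$ fixed by $t^j$ are exactly the edges $he$. Translation by $u$ identifies the edges at $u^{-1}o$ fixed by $t^j$ with the edges at $o$ fixed by $a^{-j}t^j$. By Lemma 3.6 these are the edges $hue$ with $h\in C\times\langle t\rangle$. So the fixed edges at $u^{-1}o$ are the translates of $e$ by

$$H'=u^{-1}\big(C\times\langle a^{-1}t\rangle\big)u=C'\times\langle t\rangle.$$

Let $P=\langle H,H'\rangle$, which centralizes $t$. The union of the $P$-translates of $e$ is connected, is fixed by $t^j$, and contains every fixed edge at each of its vertices. It is therefore the whole fixed subtree. If $x$ centralizes $t^j$, then $xe$ is a $P$-translate of $e$, so $x\in P\langle t\rangle=P$.

Finally, $P$ acts on the fixed subtree with $e$ as a fundamental domain and with vertex groups $H$ and $H'$. Hence $P=H*_{\langle t\rangle}H'=(R*C')\times\langle t\rangle$. $\square$

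**Lemma 4.2.** *The center of $M$ is $Z$. Every automorphism of $\overline M$ takes $t$ to a conjugate of $t^{\pm1}$.*

*Proof.* Let $x\in\overline M$ be nontrivial. There are three possibilities.

- If $x$ is hyperbolic, its centralizer acts on its axis by translations with cyclic kernel, so it is polycyclic.
- If $x$ fixes an edge, it is conjugate to a power of $t$. Its centralizer is conjugate to $P$, which has cyclic center $\langle t\rangle$ and is not polycyclic.
- If $x$ fixes just one vertex, it is conjugate to $gt^j\in H$ with $g\ne1$. The centralizer of $gt^j$ lies in $H$, and its center contains $\langle g,t\rangle\cong\mathbb Z^2$.

In no case is $x$ central, so $Z$ is the center of $M$. The second case is the only one in which the centralizer has cyclic center and is not polycyclic. So an automorphism takes $P$ to a conjugate of $P$, and the center $\langle t\rangle$ of $P$ to the corresponding conjugate of $\langle t\rangle$. $\square$

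An automorphism $\psi$ of $\overline M$ which fixes $t$ preserves $P$. It therefore induces an automorphism $\widehat\psi$ of $P/\langle t\rangle=R*C'$.

**Lemma 4.3.** *If $\psi(t)=t$, then $\widehat\psi$ preserves the conjugacy classes of $a$ and of $R$.*

*Proof.* If a free factor $E$ of $R*C'$ contains $a$, then $R\cap E$ is a free factor of $R$ by Kurosh's theorem, so $R\le E$ by Lemma 3.6(2). Thus $R$ is the smallest free factor containing $a$. It now suffices to show that the class of $a$ is preserved.

Let $t'\in P$ be conjugate to $t$ in $\overline M$. Then $t'$ is elliptic and preserves the subtree fixed by $t$, so it fixes a vertex of this subtree. After conjugating in $P$, we may assume that this vertex is $o$ or $u^{-1}o$. In the second case $t'\in C'\times\langle t\rangle$. In the first case $t'$ fixes some edge at $o$, since it fixes both $o$ and an edge of $T$. As $\omega(t')=1$, either $t'=t$ or $t'$ is $H$-conjugate to $a^{-1}t$.

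Let $\Sigma\subset R*C'$ be the set of images of all such elements $t'$. It is invariant under $\widehat\psi$. It contains the conjugates of $a^{-1}$, by (3), and all of its other elements are conjugate into $C'$. So the conjugates of $a^{-1}$ are exactly the elements of $\Sigma$ which lie in no abelian free factor, and $\widehat\psi$ preserves them. $\square$

### 4.2 Normalized automorphisms

By Lemma 4.2, every automorphism of $M$ induces an automorphism of $\overline M$.

**Definition 4.4.** An automorphism of $M$ is *normalized* if the induced automorphism of $\overline M$ fixes $t$ and sends each $g\in R$ into $g\langle t\rangle$. We denote the group of normalized automorphisms by $\mathcal N$.

**Lemma 4.5.** *The subgroup $\mathrm{Inn}(M)\,\mathcal N$ has finite index in $\mathrm{Aut}(M)$, and $\mathrm{Inn}(M)\cap\mathcal N=\langle\iota_t\rangle$.*

*Proof.* By Lemma 4.2, the automorphisms preserving the conjugacy class of $t$ in $\overline M$ form a subgroup of index at most two. Let $\psi$ be one of them. After composing with an inner automorphism, $\psi$ fixes $t$ in $\overline M$. By Lemma 4.3 we may further arrange that $\widehat\psi(R)=R$.

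The centralizer of $t$ is $P$, and $R$ is its own normalizer in $R*C'$, so the class of $\widehat\psi|_R$ in $\mathrm{Out}(R)$ is independent of these choices. We obtain a homomorphism to $\mathrm{Out}(R)$ with kernel $\mathrm{Inn}(M)\,\mathcal N$. Its image fixes the conjugacy class of $a$, since elements of $R$ which are conjugate in $R*C'$ are conjugate in $R$. As $a$ is rigid, the image is finite.

If $\iota_x$ is normalized, then the image of $x$ in $\overline M$ lies in $P$, and its image in $R*C'$ centralizes $R$. Since $R$ has trivial center, $x\in\langle t\rangle Z$. $\square$

The next proposition describes all normalized automorphisms. It is here that we use the condition $a\in\gamma_3(R)$.

**Proposition 4.6.** *Let $\psi\in\mathcal N$. Then $\psi$ fixes $z$ and every element of $C$, and*

$$\psi(u)=c\,u\,g\,t^l\zeta$$

*for unique $c\in C$, $g\in R$, $l\in\mathbb Z$ and $\zeta\in Z$. Moreover $\chi(g)=0$.*

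*Proof.* Write $\psi(t)=t\zeta_0$ with $\zeta_0\in Z$. For $h\in R$ we have $\psi(h)\in h\langle t\rangle Z$, so $\psi$ fixes $[t,h]=z^{\chi(h)}$. Since $\chi\ne0$ and $Z$ is torsion-free, $\psi(z)=z$.

Let $\widetilde H=\langle R,t,Z\rangle\le M$. The subgroup $\ker\chi\le R$ is normal in $\widetilde H$, and by (3) the quotient is nilpotent of class at most two. Since $\psi(R)\le\widetilde H$, it follows that

$$\psi(\gamma_3(R))\le\gamma_3(\widetilde H)\le R.$$

But $R$ meets $h\langle t\rangle Z$ only in $h$, so $\psi$ fixes $\gamma_3(R)$ pointwise. Now let $c\in C$ and write $\psi(c)=cw$ with $w\in\langle t\rangle\times Z$. Then $w$ commutes with $c$, because $\chi(c)=0$. Some nonzero power $c^j$ lies in $\gamma_3(R)$, so $w^j=1$ and hence $w=1$.

Next we work in $\overline M$. Since $\psi$ fixes $a$ and $t$, we have $\psi(u)t\psi(u)^{-1}=utu^{-1}$, so $p=u^{-1}\psi(u)$ lies in $P$. Let $\widehat p$ be its image in $R*C'$. The automorphism $\widehat\psi$ is the identity on $R$ and sends each $c'\in C'$ to $\widehat p^{\,-1}c'\widehat p$.

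Write $\widehat p=c'wg$, where $c'\in C'$, $g\in R$, and $w$ is either trivial or a reduced word which begins with a syllable in $R$ and ends with a syllable in $C'$. The image of $\widehat\psi$ is $\langle R,w^{-1}C'w\rangle$. If $w\ne1$, every element of this subgroup outside $R$ has at least five syllables, so the subgroup does not contain $C'$. Hence $w=1$. Writing $c'=u^{-1}cu$ and lifting to $M$ gives the stated form of $\psi(u)$. It is unique by the normal form in $R*\langle u\rangle$.

Finally, apply $\psi$ to the relation $utu^{-1}=a^{-1}t$ in $M$. The right side becomes $a^{-1}t\zeta_0$. Since $c$ commutes with $a$ and $t$, the left side becomes

$$cu\,(gtg^{-1})\,u^{-1}c^{-1}\zeta_0=a^{-1}t\,z^{-\chi(g)}\zeta_0.$$

Therefore $\chi(g)=0$. $\square$

### 4.3 Proof of the main theorem

**Theorem 4.7.** *Each of the groups $C(\varphi)$ and $\mathrm{Out}(M)$ has a finite-index subgroup which maps onto $\ker\chi$ with kernel of type $\mathrm F_\infty$. In particular, each is of type $\mathrm F_k$ (respectively $\mathrm{FP}_k$) if and only if $\ker\chi$ is.*

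*Proof.* Define $\Theta\colon\mathcal N\to\ker\chi$ by $\Theta(\psi)=g$, where $\psi(u)=cugt^l\zeta$. Normalized automorphisms fix $C$ pointwise and fix $R$ modulo $\langle t\rangle Z$, so $\Theta$ is a homomorphism.

Set $\mathcal N^+=\mathcal N\cap\mathrm{Aut}^+(M)$. If $g\in\ker\chi$, then $g$ commutes with $t$. So sending $u\mapsto ug$ and fixing $R$, $Z$ and $t$ defines an element of $\mathcal N^+$. Thus $\Theta$ maps both $\mathcal N$ and $\mathcal N^+$ onto $\ker\chi$.

Let $J$ be either $\ker\Theta$ or $\ker\Theta\cap\mathcal N^+$. We claim that $J$ is of type $\mathrm F_\infty$. Restriction to $Z$ maps $J$ to the stabilizer of $z$ in $\mathrm{GL}(Z)$, which is arithmetic. This map is onto, since any element of the stabilizer extends to $M$ by fixing $R$, $u$ and $t$. Let $J_0$ be its kernel. An element of $J_0$ acts on $\overline M$ by

$$t\mapsto t,\qquad h\mapsto ht^{\lambda(h)}\quad(h\in R),\qquad u\mapsto cut^l,$$

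and recording $(\lambda,c,l)$ gives a homomorphism $J_0\to\mathrm{Hom}(R,\mathbb Z)\times C\times\mathbb Z$. The kernel of this homomorphism acts trivially on both $Z$ and $\overline M$, so it embeds in $\mathrm{Hom}(\overline M,Z)$. Hence $J_0$ is polycyclic, and the claim follows from Lemma 2.1.

By Lemma 4.5, $\mathcal N/\langle\iota_t\rangle$ is a finite-index subgroup of $\mathrm{Out}(M)$. Since $\iota_t(u)=au$, we have $\Theta(\iota_t)=1$. So $\Theta$ descends to this subgroup, and its kernel there is of type $\mathrm F_\infty$ by Lemma 2.1.

For the centralizer, Lemma 4.5 shows that $\mathrm{Inn}(M)\,\mathcal N^+$ has finite index in $\mathrm{Aut}^+(M)$. The image of $\mathrm{Inn}(M)$ in $\mathrm{Out}(A)$ is generated by the image of $\iota_t\in\mathcal N^+$. So by Lemma 2.3 the image of $\mathcal N^+$ has finite index in $C(\varphi)$.

Suppose $\psi\in\mathcal N^+$ restricts to an inner automorphism of $A$. Since $\psi$ fixes $R$ modulo $Z$, and $R$ has trivial centralizer in $R*\langle u\rangle$, this restriction is the identity. Then $\Theta(\psi)=1$, and $\psi$ is determined by the element $t^{-1}\psi(t)\in Z$. Thus the kernel of $\mathcal N^+\to C(\varphi)$ is a finitely generated abelian subgroup of $\ker\Theta$. So $\Theta$ descends to the image, again with kernel of type $\mathrm F_\infty$.

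The last assertion follows from Lemma 2.1. $\square$

## 5 Examples

We now apply the theorem to particular choices of $R$ and $\chi$.

### 5.1 Free groups times free abelian groups

For $n\ge2$ we have

$$\mathrm{Out}(F_n\times\mathbb Z^r)=\mathrm{Hom}(F_n,\mathbb Z^r)\rtimes\big(\mathrm{Out}(F_n)\times\mathrm{GL}(r,\mathbb Z)\big).$$

**Corollary 5.1.** *If $r=0$ or $n\le2$, every centralizer in $\mathrm{Out}(F_n\times\mathbb Z^r)$ is of type $\mathrm F_\infty$. Otherwise there is an automorphism $\varphi$ of $A=F_n\times\mathbb Z^r$ such that neither $C(\varphi)$ nor $\mathrm{Out}(A\rtimes_\varphi\mathbb Z)$ is finitely generated.*

*Proof.* The case $r=0$ is the theorem of [AGHW]. If $n\le1$ the group is $\mathrm{GL}(n+r,\mathbb Z)$. If $n=2$ it is the group of block triangular matrices in $\mathrm{GL}(2+r,\mathbb Z)$, since $\mathrm{Out}(F_2)=\mathrm{GL}(2,\mathbb Z)$. In both cases centralizers are arithmetic.

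In the remaining cases apply Theorem 4.7 with $R=F_{n-1}$. The kernel of a nonzero homomorphism from a nonabelian free group to $\mathbb Z$ is not finitely generated. $\square$

No RAAG with fewer than four generators has an infinitely generated centralizer. The only one not covered by the corollary is $\mathbb Z^2*\mathbb Z$, and its outer automorphism group is the arithmetic group $\mathbb Z^2\rtimes(\mathrm{GL}(2,\mathbb Z)\times\{\pm1\})$. So $F_3\times\mathbb Z$ is an example of the smallest possible rank.

### 5.2 Bestvina–Brady groups

**Corollary 5.2.** *Let $X$ be a nonempty finite simplicial complex. There is an automorphism $\varphi$ of a RAAG $A$ such that each of $C(\varphi)$ and $\mathrm{Out}(A\rtimes_\varphi\mathbb Z)$*

1. *is of type $\mathrm F_k$ if and only if $X$ is $(k-1)$-connected, and*
2. *is of type $\mathrm{FP}_k$ if and only if $\widetilde H_i(X)=0$ for all $i<k$.*

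*Proof.* If $X$ is contractible, take the identity of $\mathbb Z$. Otherwise, start with a flag triangulation of $X$. If $v$ and $w$ are adjacent and $\mathrm{st}(v)\subseteq\mathrm{st}(w)$, the link of $v$ is a cone, so deleting $v$ does not change the homotopy type. Repeating this, we reach a flag complex $L\simeq X$ with no such pair of vertices. It has at least two vertices, so $R=A_L$ is twist-free. Now apply Theorems 4.7 and 2.2. $\square$

Taking $X=S^k$ gives groups of type $\mathrm F_k$ which are not of type $\mathrm{FP}_{k+1}$. Taking $X$ acyclic but not simply connected gives groups of type $\mathrm{FP}_\infty$ which are not finitely presented.

## 6 Centralizers of twists

In this section we show that a product of commuting twists, with no other factors, can already have an exotic centralizer. We design a graph whose partial conjugations generate a prescribed RAAG, in the spirit of Wiedmer [Wi]. The twists then fail to commute with these partial conjugations because together they generate Heisenberg groups (compare [Da2]).

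Let $L$ be a finite flag complex whose vertex set $V$ has at least two elements. Form a graph $\Gamma$ from the 1-skeleton of $L$ as follows.

- Add vertices $w_1,w_2$, each adjacent to all of $V$. For each $v\in V$, add a vertex $r_v$ adjacent to $v$. Let $S=\{w_1,w_2\}\cup\{r_v\mid v\in V\}$.
- Add a vertex $z$ adjacent to all of $V\cup S$.
- Add a path $w_1,p_1,p_2,p_3,w_2$, and let $Y=\{p_1,p_2,p_3\}$.
- Add a cycle $O$ of length $4|S|$. Label every fourth vertex $o_s$, for $s\in S$, and join $o_s$ to $s$.

**Lemma 6.1.** *The only transvections of $A_\Gamma$ are the twists $v\mapsto vz$ for $v\in V$. If $y\in V\cup\{z\}$, then $\Gamma\setminus\mathrm{st}(y)$ has two components, one of which is $Y$. For every other vertex $y$ it is connected.*

*Proof.* Each vertex $x\notin V$ has two nonadjacent neighbors whose only common neighbor is $x$. For $x\in O\cup Y$, take its neighbors along the cycle or path. For $x=s\in S$, take $z$ and $o_s$. For $x=z$, take two of the $r_v$. Hence $\mathrm{lk}(x)$ lies in the star of no other vertex. For $v\in V$, the only other vertex whose star contains $w_1$, $w_2$ and $r_v$ is $z$, and $\mathrm{lk}(v)\subseteq\mathrm{st}(z)$.

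If $y\in V\cup\{z\}$, then $\mathrm{st}(y)$ contains $w_1$ and $w_2$ and misses $O\cup Y$. So $Y$ is a component of its complement. Every other remaining vertex is in $O$, or is joined to $O$ directly or through some remaining $r_v$.

If $y\in S$, the part of $O$ which remains is a path, and it is joined to all remaining vertices of $S$. These include some $w_i$, to which all remaining vertices of $V\cup Y$ are connected.

If $y\in O\cup Y$, then $z$ remains and is joined to all remaining vertices of $V\cup S$. What is left of $O$ is connected and is attached to one of these, and the same holds for what is left of $Y$, if anything. $\square$

For $\lambda\in\mathrm{Hom}(A_L,\mathbb Z)$, let $\tau_\lambda$ be the product of twists which sends each $v\in V$ to $vz^{\lambda(v)}$.

**Theorem 6.2.** *For every $\chi\colon A_L\to\mathbb Z$, the centralizer of $\tau_\chi$ in $\mathrm{Out}(A_\Gamma)$ has a finite-index subgroup which maps onto $\ker\chi$ with kernel $\mathbb Z^{|V|+1}$.*

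*Proof.* For $h\in A_L\times\langle z\rangle$, let $\kappa_h$ conjugate $Y$ by $h$ and fix all other generators. This is an automorphism because $h$ commutes with $w_1$ and $w_2$. We have

$$\kappa_h\kappa_{h'}=\kappa_{hh'},\qquad\tau_\lambda\kappa_h\tau_\lambda^{-1}=\kappa_{\tau_\lambda(h)},$$

so we obtain a homomorphism

$$G=(A_L\times\langle z\rangle)\rtimes\mathrm{Hom}(A_L,\mathbb Z)\longrightarrow\mathrm{Out}(A_\Gamma).$$

Suppose $\kappa_h\tau_\lambda$ is inner. It fixes every vertex of $O$, and the subgroup these generate has trivial centralizer, so it is the identity. Then $\lambda=0$, and $h$ commutes with $p_2$, which forces $h=1$. So the homomorphism is injective.

By Lemma 6.1, its image is the subgroup generated by all transvections and partial conjugations. This subgroup is normalized by the finite group $\Phi$, so it has finite index.

The element $\kappa_h\tau_\lambda$ commutes with $\tau_\chi$ if and only if $\tau_\chi(h)=h$, that is, if and only if $h\in\ker\chi\times\langle z\rangle$. So the centralizer of $\tau_\chi$ in $G$ is

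$$(\ker\chi\times\langle z\rangle)\rtimes\mathrm{Hom}(A_L,\mathbb Z).$$

This maps onto $\ker\chi$ with kernel $\langle z\rangle\times\mathrm{Hom}(A_L,\mathbb Z)$. $\square$

**Example 6.3.** Let $L$ consist of two points $x,y$, and set $\chi(x)=1$ and $\chi(y)=0$. Then $\tau_\chi$ is the single twist $x\mapsto xz$, and its centralizer is not finitely generated.

## 7 Untwisted automorphisms

We close with some remarks on the role of twists.

For $A=F_n\times\mathbb Z^r$ with $n\ge2$, write an outer automorphism as $\varphi=(\mu,\theta)$, where $\mu\in\mathrm{Hom}(F_n,\mathbb Z^r)$ and $\theta\in\mathrm{Out}(F_n)\times\mathrm{GL}(r,\mathbb Z)$. An element $(\nu,\eta)$ commutes with $\varphi$ if and only if $\eta$ commutes with $\theta$ and $(\eta-1)\mu=(\theta-1)\nu$. Thus $C(\varphi)$ maps, with finitely generated abelian kernel, onto the subgroup of the centralizer of $\theta$ which fixes the class of $\mu$ in $\mathrm{coker}(\theta-1)$. If this class has finite order, the subgroup has finite index, and $C(\varphi)$ is of type $\mathrm F_\infty$ by [AGHW] and [BS]. This applies in particular to every untwisted $\varphi$, since then $\mu=0$.

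We do not know whether centralizers of untwisted automorphisms are finitely generated for all $\Gamma$. Our examples also leave open whether $\mathrm{Out}(G)$ is finitely generated for every CAT(0) group $G$ (see [Fi]). Indeed, by (3) our mapping tori contain Heisenberg groups, so they are not CAT(0).

## References

[AGHW] N. Andrew, Y. Guerch, C. Horbez, R. D. Wade, *Finiteness properties of centralisers in $\mathrm{Out}(F_N)$ and automorphisms of free-by-cyclic groups*, arXiv:2611.04581.

[AM] N. Andrew, A. Martino, *Centralisers of linear growth automorphisms of free groups*, Math. Proc. Cambridge Philos. Soc. (2024).

[BB] M. Bestvina, N. Brady, *Morse theory and finiteness properties of groups*, Invent. Math. 129 (1997).

[Bi] R. Bieri, *Homological dimension of discrete groups*, 2nd ed., Queen Mary College Mathematics Notes (1981).

[BS] A. Borel, J.-P. Serre, *Corners and arithmetic groups*, Comment. Math. Helv. 48 (1973).

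[CSV] R. Charney, N. Stambaugh, K. Vogtmann, *Outer space for untwisted automorphisms of right-angled Artin groups*, Geom. Topol. 21 (2017).

[Da1] M. B. Day, *Peak reduction and finite presentations for automorphism groups of right-angled Artin groups*, Geom. Topol. 13 (2009).

[Da2] M. B. Day, *On solvable subgroups of automorphism groups of right-angled Artin groups*, Internat. J. Algebra Comput. 21 (2011).

[DV] J. Delgado, E. Ventura, *Algorithmic problems for free-abelian times free groups*, J. Algebra 391 (2013).

[Fi] E. Fioravanti, *Generators for automorphisms of special groups*, arXiv:2601.22789.

[KSS] I. Kapovich, P. Schupp, V. Shpilrain, *Generic properties of Whitehead's algorithm and isomorphism rigidity of random one-relator groups*, Pacific J. Math. 223 (2006).

[KV] S. Krstić, K. Vogtmann, *Equivariant outer space and automorphisms of free-by-finite groups*, Comment. Math. Helv. 68 (1993).

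[La] M. R. Laurence, *A generating set for the automorphism group of a graph group*, J. London Math. Soc. 52 (1995).

[RW] M. Rodenhausen, R. D. Wade, *Centralisers of Dehn twist automorphisms of free groups*, Math. Proc. Cambridge Philos. Soc. 159 (2015).

[Se] H. Servatius, *Automorphisms of graph groups*, J. Algebra 126 (1989).

[Wi] M. Wiedmer, *Right-angled Artin groups as finite-index subgroups of their outer automorphism groups*, Bull. London Math. Soc. (2024).

[Ya] W. Yang, *Statistically convex-cocompact actions of groups with contracting elements*, Int. Math. Res. Not. (2019).
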